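\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Jc}{\mathcal J}
\newcommand{\bj}{\overline j}
\newcommand{\bJ}{\overline J}
\newcommand{\bU}{\overline U}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Sharp bounds and optimal dynamic regimes\\[2pt] under unmeasured confounding with memory}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Consider choosing a dynamic treatment regime from observational data when unmeasured confounders, with arbitrary memory, may shift the odds of every treatment by a bounded factor. We derive the sharp worst-case loss and regret of every history-dependent, randomized regime, for any finite number of periods and treatments and for general covariates. We then show that an optimal regime exists and solves a convex program in the observed data. With finite covariates, this is a linear program of polynomial size for any fixed number of treatments, and an approximation of nearly linear size is available for any number of treatments. The sample version attains the minimax rate. Randomization is essential: there are problems in which the best regime has worst-case loss near 0 while every deterministic regime has worst-case loss near 1.

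\paragraph{Key words and phrases.}
Dynamic treatment regime; Marginal sensitivity model; Off-policy evaluation; Persistent confounding; Robust policy learning.

\section{Introduction}

A regime learned from longitudinal observational data may fail if something unrecorded influenced both the treatments and the outcome. A natural safeguard is to bound this influence and choose the regime with the best worst-case performance. This problem is well understood for a single decision, and for several decisions when the confounders are memoryless, that is, drawn afresh in each period. However, confounders such as frailty or income persist. For confounders with memory that act on every decision, Bruns-Smith (2021) suggested that new algorithms or new sensitivity models would be needed, and Kausik et al.~(2024) obtained positive results only in a special case. To our knowledge, no method has been available for computing the optimal regime.

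This paper solves the problem over a finite horizon, under the marginal sensitivity model of Tan (2006). Proposition~\ref{pro:dual} gives the sharp bound for any randomized regime and any contrast of regimes. Proposition~\ref{pro:opt} shows that optimizing this bound over all regimes is a convex problem. Propositions~\ref{pro:lp} and \ref{pro:erm} give polynomial-time algorithms and sample guarantees. Proposition~\ref{pro:ex} shows that the optimum can be out of reach of deterministic regimes.

We build on the approach of Tan (2023) to static treatment strategies. There, the search over unobserved distributions is converted into a search over functions of the observed data, subject to one normalization constraint per period. A minimax argument then yields a convex dual, every point of which is a valid bound. The functions are density ratios attached to one strategy at a time. A randomized regime involves all strategies at once, and their worst-case ratios need not come from a common confounder. We therefore normalize a different object: a random labelling of each observed trajectory by a sequence of extreme propensity vectors. A single labelling describes all regimes.

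\textbf{Related work.}\; For one period, robust policy learning was developed by Kallus \& Zhou (2021) and Hess et al.~(2025), and two-point worst-case confounders appear in Dorn et al.~(2021). For several periods, Kallus \& Zhou (2020), Bruns-Smith (2021) and Bruns-Smith \& Zhou (2023) use versions of memorylessness. The bounds in the last paper are sharp for two treatments and are a relaxation for more. Namkoong et al.~(2020) bound the value when a single decision is confounded. Kausik et al.~(2024) optimize policies under memoryless confounding, or under a time-constant confounder that can be recovered by clustering.

The closest work allows memory but concerns evaluation. Tan (2023) treats static strategies with binary treatments. Shen et al.~(2026) characterize sharp bounds for time-varying incremental interventions and point out the difficulty of estimating them. Alvarez \& Ferrando (2026) bound the values of dynamic regimes under different assumptions. Two of our devices are borrowed from other fields. The linear description of regimes is the sequence form of Koller et al.~(1996), and our dual has the form of an information relaxation (Brown et al.~2010).

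\textbf{Organization.}\; Section~\ref{sec:setup} describes the model. Section~\ref{sec:bounds} derives the sharp bounds, and Section~\ref{sec:opt} treats optimal regimes. Section~\ref{sec:num} works out an example, and Section~\ref{sec:disc} discusses extensions and limitations. All proofs are in the Supplementary Material.

\section{Setup and sensitivity model}\label{sec:setup}

The observed trajectory is $Z=(L_0,A_0,\ldots,L_{K-1},A_{K-1},Y)$, with distribution $P$. The covariates $L_k$ and the outcome $Y=L_K$ take values in standard Borel spaces, and each treatment $A_k$ takes one of $m\ge2$ values. An overline denotes a history, and $H_k=(\overline L_k,\overline A_{k-1})$. Let $e_k(a|h)=P(A_k=a|H_k=h)$ be the observed propensity. No Markov property is assumed.

A \emph{latent model} $\M$ adds unmeasured variables $U_0,\ldots,U_{K-1}$ in arbitrary standard Borel spaces. First $(L_0,U_0)$ is drawn. In period $k$, the treatment $A_k$ is drawn from a probability vector $p_k(\cdot|H_k,\bU_k)$. Then $(L_{k+1},U_{k+1})$, or $Y$ in the last period, is drawn from a kernel that may depend on all of $(H_k,A_k,\bU_k)$. We make two assumptions, for given $c>0$ and $\Lambda>1$.
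\begin{itemize}
\item[(A1)] Positivity: $e_k(a|h)\ge c$ for all $k,a,h$.
\item[(A2)] Bounded confounding: for all $k,a,h,\overline u_k$,
\[
\Lambda^{-1}\le \frac{p_k(a|h,\overline u_k)}{1-p_k(a|h,\overline u_k)}\Big/\frac{e_k(a|h)}{1-e_k(a|h)}\le\Lambda .
\]
\end{itemize}
A latent model is \emph{compatible} if it satisfies A2 and gives $Z$ the distribution $P$.

A \emph{regime} $\pi$ replaces each $p_k$ by a kernel $\pi_k(\cdot|H_k)$ and leaves the other kernels unchanged. Write $E^\pi_\M$ for the resulting expectation, and $E^{\overline a}_\M$ when the treatments are fixed at $\overline a$. For a loss $f(Z)\in[0,1]$ and a baseline regime $\pi^\circ$, we consider either of the criteria
\begin{equation}\label{eq:R}
R(\pi)=\sup_\M E^\pi_\M f \qquad\text{or}\qquad R(\pi)=\sup_\M\big(E^\pi_\M f-E^{\pi^\circ}_\M f\big),
\end{equation}
over all compatible $\M$. The goal is to attain $R^*=\inf_\pi R(\pi)$.

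For a bounded function $w$, let $\theta_w(\M)=\sum_{\overline a}E^{\overline a}_\M w(Z)$, and let $\theta^+_w$ be its supremum over compatible $\M$. Put $r_\pi(Z)=\prod_k\pi_k(A_k|H_k)$.

\begin{lem}\label{lem:iden}
Under A1 and A2, $E^\pi_\M f=\theta_{r_\pi f}(\M)$ and $\theta_w(\M)=E_\M\{w(Z)/\prod_kp_k(A_k|H_k,\bU_k)\}$.
\end{lem}

Hence $R(\pi)=\theta^+_w$ with $w=(r_\pi-r^\circ)f$, where $r^\circ=0$ for the first criterion and $r^\circ=r_{\pi^\circ}$ for the second. In both cases $|w|\le1$.

\section{Sensitivity bounds for a fixed regime}\label{sec:bounds}

\subsection{Labellings and normalization constraints}

Assumption A2 says that $p_k$ lies in the polytope $\Pc(e_k)$, where
\begin{gather*}
\Pc(e)=\Big\{p:\ \sum_ap(a)=1,\ \ p_-(e(a))\le p(a)\le p_+(e(a))\text{ for all }a\Big\},\\
p_-(x)=\frac{x}{x+\Lambda(1-x)},\qquad p_+(x)=\frac{\Lambda x}{\Lambda x+1-x}.
\end{gather*}
Let $\Jc$ be the set of the $m!$ orderings of the treatments. For $j\in\Jc$, define $v^j(\cdot\,;e)$ by starting from the lower limits and raising the coordinates to their upper limits, in the order $j$, until the total reaches 1. These vectors have convex hull $\Pc(e)$. For binary treatments, they are the two ends of an interval. Write $v^j_k(a)=v^j(a;e_k(\cdot|H_k))$, and for $\bj=(j_0,\ldots,j_{K-1})\in\Jc^K$ let
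\[
\rho(Z,\bj)=\prod_{k=0}^{K-1}1/v_k^{j_k}(A_k).
\]

A \emph{labelling} is a conditional distribution $\lambda(\bj|Z)$ on $\Jc^K$. Together with $P$, it defines a joint distribution $P_\lambda$ of $Z$ and labels $\bJ=(J_0,\ldots,J_{K-1})$, with expectation $E_\lambda$. We call $\lambda$ \emph{normalized} if, almost surely,
\begin{equation}\label{eq:norm}
P_\lambda(A_k=a\,|\,H_k,\bJ_k)=v_k^{J_k}(a)\qquad\text{for all $k$ and $a$}.
\end{equation}
After multiplication by $P_\lambda(\bJ_k=\bj_k|H_k)$, these constraints are linear in $\lambda$. They involve only the observed data. The next result shows that they are the only restrictions.

\begin{lem}\label{lem:compat}
(i) For every compatible $\M$, there is a normalized $\lambda$ such that $\theta_w(\M)=E_\lambda(\rho w)$ for all bounded $w$. (ii) For every normalized $\lambda$, there is a compatible $\M$ with $U_k=J_k$ for which the same identity holds.
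\end{lem}

\subsection{Dual representation}

For bounded functions $q=(q_0,\ldots,q_{K-1})$, define
\begin{align*}
G(Z,\bj;q)&=\sum_{k=0}^{K-1}\Big\{q_k(H_k,\bj_k,A_k)-\sum_av_k^{j_k}(a)\,q_k(H_k,\bj_k,a)\Big\},\\
S(Z;w,q)&=\max_{\bj\in\Jc^K}\big\{\rho(Z,\bj)\,w(Z)-G(Z,\bj;q)\big\}.
\end{align*}
Put $\kappa=c(\Lambda-1)/(2\Lambda)$ and $B=\{7\Lambda/(c\kappa)\}^K$.

\begin{pro}\label{pro:dual}
For $|w|\le1$, the sharp bound is
\begin{equation}\label{eq:dual}
\theta^+_w=\max_{\lambda\ \mathrm{normalized}}E_\lambda(\rho w)=\min_q\,E\{S(Z;w,q)\}.
\end{equation}
Both optima are attained, the second by some $q$ with $|q_k|\le B$ for all $k$.
\end{pro}

We make two remarks. First, $\rho w-G$ is an augmented inverse probability weighted score (Robins et al.~1994) for one sequence of extreme propensities. The sharp bound is the mean of the largest such score, under the best augmentation. The function $q_k$ may depend on the labels only up to period $k$. A misspecified $q$ still gives a valid upper bound.

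Second, for a binary treatment, $f=Y$ and the always-treat strategy, (\ref{eq:dual}) equals the sharp bound under the primary sensitivity model of Tan (2023); see Supplement Section~\ref{sec:prf3}. For a randomized regime, one could bound each static strategy separately and add the results. This is valid, but it ignores the fact that one confounder must serve all strategies. Section~\ref{sec:num} shows that the loss from doing so can be nearly total.

\section{Optimal regimes}\label{sec:opt}

\subsection{Convex representation}

Let $\Pi$ be the convex set of sequences $r=(r_0,\ldots,r_{K-1})$ satisfying
\begin{equation}\label{eq:seq}
r_k(H_k,a)\ge0,\qquad \sum_ar_k(H_k,a)=r_{k-1}(H_{k-1},A_{k-1}),\qquad r_{-1}=1 .
\end{equation}
The partial products of a regime satisfy (\ref{eq:seq}). Conversely, $r\in\Pi$ defines the regime $\pi_k=r_k/r_{k-1}$, taken to be uniform where $r_{k-1}=0$, and then $r_\pi=r_{K-1}$. Write $S_{r,q}(Z)=S(Z;(r_{K-1}-r^\circ)f,q)$.

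\begin{pro}\label{pro:opt}
For either criterion in (\ref{eq:R}),
\begin{equation}\label{eq:opt}
R^*=\min_{r\in\Pi,\ |q_k|\le B}E\{S_{r,q}(Z)\},
\end{equation}
and the objective is jointly convex in $(r,q)$. The minimum is attained, and every minimizer defines an optimal regime $\pi^*$. There is a compatible model $\M^*$, with $U_k\in\Jc$, that attains $R(\pi^*)$ and in which $\pi^*$ minimizes $E^\pi_{\M^*}f$ over all regimes.
\end{pro}

The last statement certifies optimality. The model $\M^*$ reproduces the data and satisfies A2, and no regime does better than $\pi^*$ in it.

\subsection{Computation with finite covariates}

Suppose that $Z$ ranges over a finite product space with $N$ elements, and that the inputs are rational. The distribution $P$ is then a table of $N$ numbers, and $N\ge m^K$. The usual linear program over counterfactual response types (Balke \& Pearl 1997) has at least $2^{m^K}$ variables for a nonconstant outcome. This can be avoided.

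\begin{pro}\label{pro:lp}
(i) Problem (\ref{eq:opt}) is a linear program with $O\{N(m!)^K\}$ variables and constraints. This is $O(N^2)$ for binary treatments and $O(N^{m+1})$ in general. Hence $R(\pi)$, $R^*$ and an optimal regime are exactly computable in polynomial time for each fixed $m$, with $K$ part of the input.\\
(ii) For any $m$ and $\epsilon\in(0,1)$, a regime with $R(\pi)\le R^*+\epsilon$ can be obtained from a linear program with $N\cdot\mathrm{poly}(K,\Lambda,1/\kappa,1/\epsilon)$ variables and constraints.
\end{pro}

The reason for (ii) is that the worst-case confounder needs to remember only one number, the product of the past treatment probabilities, and this number can be rounded.

\subsection{Estimation from sample data}

Let $P_n$ be the empirical distribution of $n$ independent trajectories. Let $\hat e_k$ be estimated propensities with entries at least $c$, and let $\hat S_{r,q}$ be $S_{r,q}$ with $\hat e$ in place of $e$. Given a class $\mathcal G$ of pairs $(r,q)$ with $r\in\Pi$ and $|q_k|\le B$, let $(\hat r,\hat q)$ minimize $P_n\hat S_{r,q}$ over $\mathcal G$. Denote the minimum by $\hat R$ and the regime by $\hat\pi$.

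\begin{pro}\label{pro:erm}
There are constants $C_1,C_2$, depending only on $(K,m,\Lambda,c)$, such that the following hold.\\
(i) For general covariates, let $\xi=\sup_{\mathcal G}|(P_n-P)S_{r,q}|+C_1\sum_kP_n\|\hat e_k-e_k\|_1$. Then
\[
R(\hat\pi)\le\hat R+\xi\le\inf_{\mathcal G}E(S_{r,q})+2\xi .
\]
(ii) In the finite case, let $\mathcal G$ contain all such pairs. Let $\hat e_k(\cdot|h)$ be an $\ell_1$ projection of the empirical propensity onto the probability vectors with entries at least $c$, or uniform if $h$ is unobserved. Then $E\{R(\hat\pi)\}-R^*\le C_2\sqrt{N/n}$.
\end{pro}

The first inequality in (i) holds however poorly $\mathcal G$ is chosen. The estimator in (ii) is computed by a linear program as in Proposition~\ref{pro:lp}(i), and its rate is optimal by Corollary~\ref{cor:lower} below.

\section{Numerical example}\label{sec:num}

Let the treatments take values in $\{0,1\}$ with $e_k\equiv1/2$, and let $L_1,\ldots,L_{K-1}$ be constant. Let $Y$ be binary with $P(Y=1|L_0,\overline A_{K-1})=\alpha(L_0,A_0)$. We use the first criterion in (\ref{eq:R}) with $f=Y$. Put
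\[
\gamma_+=\frac{1+\Lambda}{2},\qquad \gamma_-=\frac{1+\Lambda}{2\Lambda},\qquad g(s)=\min\{\gamma_+s,\ 1-\gamma_-(1-s)\}.
\]
Let $g^K$ be the $K$-fold composition of $g$. Let $\beta_K(\alpha)$ be the power of the most powerful level-$\alpha$ test of $\mathrm{Bin}(K,1/(1+\Lambda))$ against $\mathrm{Bin}(K,1/2)$.

\begin{pro}\label{pro:ex}
(i) Every regime satisfies $R(\pi)\ge E\sum_a\pi_0(a|L_0)\,\beta_K(\alpha(L_0,a))$, with equality if $\pi_k\equiv1/2$ for $k\ge1$.\\
(ii) If $L_0$ is constant and $\alpha\in(0,1)$ is constant, then $R^*=\beta_K(\alpha)$, while every deterministic regime has $R(\pi)\ge g^K(\alpha)$.\\
(iii) If $\alpha=\gamma^{-K}$ with $\gamma_+\gamma_-<\gamma<\gamma_+$, then $\beta_K(\alpha)\to0$ and $g^K(\alpha)\to1$ exponentially fast in $K$.
\end{pro}

The table evaluates these formulas at $\Lambda=2$ and $\alpha=.01$.
\begin{center}
\begin{tabular}{lccccc}\hline
$K$ & 1 & 4 & 8 & 12 & 16\\ \hline
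Optimal regime, $\beta_K(\alpha)$ & .015 & .051 & .083 & .123 & .166\\
Any deterministic regime, at least $g^K(\alpha)$ & .015 & .051 & .256 & .740 & .918\\ \hline
\end{tabular}
\end{center}
Adding up separate bounds for the static strategies gives at least the second row for every regime, including the optimal one. A memoryless analysis errs in the other direction. It lets only the last confounder affect $Y$, and reports $\gamma_+\alpha=.015$ for every regime and every $K$. Neither approach detects the gain from randomization. That gain arises because a confounder can make one treatment less likely only by making the other more likely.

\begin{cor}\label{cor:lower}
Let $L_0$ take $d\le n$ values, so that $N=2^{K+1}d$. For every estimator $\hat\pi$, some distribution of the above form satisfies $E\{R(\hat\pi)\}-R^*\ge 2^{-K}\sqrt{d/n}/14$. Thus the rate $\sqrt{N/n}$ is minimax for binary treatments and every fixed $K$.
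\end{cor}

\section{Further discussion}\label{sec:disc}

\textbf{Other targets.}\; Lower bounds follow by replacing $w$ with $-w$. For vector-valued $w$, Lemma~\ref{lem:compat} shows that the possible values of $\theta_w(\M)$ form a compact convex set. Its support function is $t\mapsto\theta^+_{t^{\top}w}$. Hence an estimating equation $\theta_w(\M)=0$ holds in some compatible model exactly when $\theta^+_{t^\top w}\ge0$ for all $t$. This gives sharp identified sets for projection parameters of marginal structural models with discrete time-varying treatments; compare Bonvini et al.~(2022).

\vspace{.05in}
\textbf{Limitations.}\; The running times are polynomial in the size of $P$, which is exponential in $K$. We do not claim an algorithm polynomial in $K$ for a compactly described $P$, such as a Markov chain. The constants in Proposition~\ref{pro:erm} are exponential in $K$, and the propensity error enters at first order. Finally, the Rosenbaum-type model of Namkoong et al.~(2020) does not confine $p_k$ to one fixed polytope, and our bounds need not be sharp for it.

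\vspace{.2in}
\centerline{\bf\Large References}
\begin{description}\addtolength{\itemsep}{-.08in}
\item Alvarez, A. and Ferrando, S.E. (2026) Sharp causal bounds for dynamic treatment regimes, arXiv:2609.06397.
\item Balke, A. and Pearl, J. (1997) Bounds on treatment effects from studies with imperfect compliance, {\em Journal of the American Statistical Association}, 92, 1171-1176.
\item Bonvini, M., Kennedy, E.H., Ventura, V., and Wasserman, L. (2022) Sensitivity analysis for marginal structural models, arXiv:2210.04681.
\item Brown, D.B., Smith, J.E., and Sun, P. (2010) Information relaxations and duality in stochastic dynamic programs, {\em Operations Research}, 58, 785-801.
\item Bruns-Smith, D. (2021) Model-free and model-based policy evaluation when causality is uncertain, {\em International Conference on Machine Learning}.
\item Bruns-Smith, D. and Zhou, A. (2023) Confounding-robust fitted-Q-iteration under observed Markovian marginals, arXiv:2302.00662.
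\item Dorn, J., Guo, K., and Kallus, N. (2021) Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding, arXiv:2112.11449.
\item Hess, K., Frauen, D., Melnychuk, V., and Feuerriegel, S. (2025) Efficient and sharp off-policy learning under unobserved confounding, arXiv:2502.13022.
\item Kallus, N. and Zhou, A. (2020) Confounding-robust policy evaluation in infinite-horizon reinforcement learning, {\em Conference on Neural Information Processing Systems}.
\item Kallus, N. and Zhou, A. (2021) Minimax-optimal policy learning under unobserved confounding, {\em Management Science}, 67, 2870-2890.
\item Kausik, C., Lu, Y., Tan, K., Makar, M., Wang, Y., and Tewari, A. (2024) Offline policy evaluation and optimization under confounding, {\em International Conference on Artificial Intelligence and Statistics}.
\item Koller, D., Megiddo, N., and von Stengel, B. (1996) Efficient computation of equilibria for extensive two-person games, {\em Games and Economic Behavior}, 14, 247-259.
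\item Namkoong, H., Keramati, R., Yadlowsky, S., and Brunskill, E. (2020) Off-policy policy evaluation for sequential decisions under unobserved confounding, {\em Conference on Neural Information Processing Systems}.
\item Robins, J.M., Rotnitzky, A., and Zhao, L.P. (1994) Estimation of regression coefficients when some regressors are not always observed, {\em Journal of the American Statistical Association}, 89, 846-866.
\item Shen, S., Bacak, V., and Kennedy, E.H. (2026) Sensitivity analysis for incremental effects, with application to a study of victimization \& offending, arXiv:2601.17779.
\item Sion, M. (1958) On general minimax theorems, {\em Pacific Journal of Mathematics}, 8, 171-176.
\item Tan, Z. (2006) A distributional approach for causal inference using propensity scores, {\em Journal of the American Statistical Association}, 101, 1619-1637.
\item Tan, Z. (2023) Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies, arXiv:2308.15725.
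\end{description}

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lem}{0}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelem}{S\arabic{lem}}

\begin{center}
{\Large Supplementary Material}
\end{center}

\section{Technical details: Preparation}

For a signed measure, $\|\cdot\|_1$ denotes the supremum of its integrals of functions bounded by 1. We use the following case of the minimax theorem of Sion (1958). Let $X$ and $X'$ be convex subsets of topological vector spaces, with $X$ compact. If $F(x,x')$ is affine and continuous in each argument separately, then $\max_x\inf_{x'}F=\inf_{x'}\max_xF$.

\begin{lem}\label{lem:poly}
Let $e$ and $e'$ be probability vectors with entries at least $c$.\\
(a) $\Pc(e)$ is the convex hull of $\{v^j(\cdot\,;e):j\in\Jc\}$, and its elements have entries at least $c/\Lambda$.\\
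(b) Every vector $u$ with $\sum_au(a)=1$ and $\|u-e\|_\infty\le\kappa$ lies in $\Pc(e)$.\\
(c) $|v^j(a;e)-v^j(a;e')|\le2\Lambda\|e-e'\|_1$.
\end{lem}

\begin{proof}
(a) A linear function is maximized over $\Pc(e)$ by $v^j$, where $j$ lists its coefficients in decreasing order. Also $p_-(x)\ge x/\Lambda$.

(b) Both $p_+(x)-x$ and $x-p_-(x)$ are at least $(\Lambda-1)x(1-x)/\Lambda$. This is at least $\kappa$ for $x\in[c,1-c]$.

(c) If $I$ consists of the first few treatments in the order $j$, then
\[
\sum_{a\in I}v^j(a;e)=\min\Big\{\sum_{a\in I}p_+(e(a)),\ 1-\sum_{a\notin I}p_-(e(a))\Big\}.
\]
The functions $p_\pm$ are $\Lambda$-Lipschitz, and each coordinate of $v^j$ is a difference of two such sums.
\end{proof}

Whenever we write $p\in\Pc(e)$ as $\sum_jb_jv^j$ with probability weights $b_j$, we take the weights of least Euclidean norm. They are a Borel function of $(p,e)$.

The next lemma repairs a labelling that nearly satisfies (\ref{eq:norm}). Define
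\[
\Delta_k(\lambda)=E_\lambda\sum_a\big|P_\lambda(A_k=a|H_k,\bJ_k)-v_k^{J_k}(a)\big|,\qquad \Delta(\lambda)=\sum_k\Delta_k(\lambda).
\]
Then $\Delta_k(\lambda)$ is the supremum, over $|q_k|\le1$, of the $P_\lambda$-mean of the $k$th term of $G$. That term is bounded by 2, so
\begin{equation}\label{eq:lip}
|\Delta_k(\lambda)-\Delta_k(\lambda')|\le2\|P_\lambda-P_{\lambda'}\|_1 .
\end{equation}

\begin{lem}\label{lem:repair}
For every labelling $\lambda$, there is a normalized $\lambda'$ with $\|P_\lambda-P_{\lambda'}\|_1\le(7/\kappa)^K\Delta(\lambda)$.
\end{lem}

\begin{proof}
We correct the periods in increasing order, changing the labels but never $Z$. Let $\lambda^0=\lambda$, and suppose that $\lambda^k$ satisfies (\ref{eq:norm}) before period $k$.

Condition on $H_k=h$, and abbreviate $e_k(\cdot|h)$ and $v_k^j$ by $e$ and $v^j$. Let $\nu(i,j,a)$ be the conditional distribution of $(\bJ_{k-1},J_k,A_k)$ under $\lambda^k$, with marginals $\nu(i,j)$ and $\nu(i)$. Its $a$-marginal is $e$. Put
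\[
\delta=\sum_{i,j,a}|\nu(i,j,a)-\nu(i,j)v^j(a)|,\qquad \tilde e=\sum_{i,j}\nu(i,j)v^j .
\]
Then $\delta$ has mean $\Delta_k(\lambda^k)$, and $\|\tilde e-e\|_1\le\delta$.

If $\delta=0$, make no change at $h$. Otherwise, $u=e+(\kappa/\delta)(e-\tilde e)$ lies in $\Pc(e)$ by Lemma~\ref{lem:poly}(b). Write $u=\sum_jb_jv^j$ and put $t=\delta/(\delta+\kappa)$, so that $(1-t)\tilde e+tu=e$. Define
\[
\nu'(i,j,a)=\{(1-t)\nu(i,j)+t\,\nu(i)b_j\}\,v^j(a).
\]
This distribution has the same $i$-marginal and the same $a$-marginal as $\nu$. It satisfies (\ref{eq:norm}) in period $k$, and $\|\nu'-\nu\|_1\le\delta+2t\le(1+2/\kappa)\delta$.

Given $(H_k,A_k)=(h,a)$ and the old labels, redraw $\bJ_k$ from a maximal coupling of $\nu(\cdot,\cdot|a)$ and $\nu'(\cdot,\cdot|a)$. This defines $\lambda^{k+1}$. Given $h$, the labels change with probability $\|\nu'-\nu\|_1/2$. The distribution of $(H_k,\bJ_{k-1})$ is unchanged, so the earlier constraints still hold.

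Let $d_k=\|P_{\lambda^k}-P_\lambda\|_1$. By (\ref{eq:lip}) and $\kappa<1$,
\[
d_{k+1}\le d_k+(1+2/\kappa)\{\Delta_k(\lambda)+2d_k\}\le(7/\kappa)\{d_k+\Delta_k(\lambda)\}.
\]
Since $d_0=0$, the result holds with $\lambda'=\lambda^K$.
\end{proof}

\section{Technical details: Proofs for Sections \ref{sec:setup} and \ref{sec:bounds}}\label{sec:prf3}

\subsection{Proof of Lemma~\ref{lem:iden}}

Sum over $\overline a$ the distributions of $(Z,\bU_{K-1})$ with treatments fixed at $\overline a$. The integral of $w$ under this measure is $\theta_w(\M)$. With respect to it, the distribution under $\pi$ has density $r_\pi$. The observational distribution has density $\prod_kp_k$, which is positive. Both identities follow.

\subsection{Proof of Lemma~\ref{lem:compat}}

(i) Write $p_k=\sum_jb_jv_k^j$, with $b_j$ depending on $(H_k,\bU_k)$. Enlarge $\M$ by drawing $J_k$ with probabilities $b_j$ and then $A_k$ from $v_k^{J_k}$. The other kernels ignore the labels. The distribution of $(Z,\bU_{K-1})$ is unchanged, both observationally and under fixed treatments. Hence $P$ and $\theta_w$ are unchanged.

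Let $\lambda$ be the conditional distribution of $\bJ$ given $Z$. The treatment $A_k$ has distribution $v_k^{J_k}$ given $(H_k,\bU_k,\bJ_k)$, and hence also given $(H_k,\bJ_k)$. So $\lambda$ is normalized. Lemma~\ref{lem:iden}, applied to the enlarged model, gives $\theta_w(\M)=E_\lambda(\rho w)$.

(ii) Factor $P_\lambda$ into conditional distributions in the order $(L_0,J_0),A_0,(L_1,J_1),A_1,\ldots,Y$. By (\ref{eq:norm}), the kernel for $A_k$ can be taken to be $v_k^{J_k}\in\Pc(e_k)$. These kernels form a compatible model with $U_k=J_k$, and Lemma~\ref{lem:iden} again gives the identity.

\subsection{Proof of Proposition~\ref{pro:dual}}

The labellings form a convex, weak-$*$ compact subset of $L^\infty(P)^{|\Jc|^K}$. The normalized ones are those with $E_\lambda G=0$ for all bounded $q$, so they form a closed convex subset. This subset is nonempty by Lemma~\ref{lem:compat}(i), because the model with $p_k=e_k$ and no confounder is compatible. Lemma~\ref{lem:compat} now gives the first equality in (\ref{eq:dual}), with the maximum attained.

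For normalized $\lambda$ and bounded $q$, we have $E_\lambda(\rho w)=E_\lambda(\rho w-G)\le E(S)$. Hence $\theta_w^+\le\inf_qE(S)$.

For the reverse inequality, note that $E(S)=\max_\lambda E_\lambda(\rho w-G)$ over all labellings, because the maximum can be taken pointwise in $Z$. By Sion's theorem,
\[
\inf_{|q_k|\le B}E(S)=\max_\lambda\inf_{|q_k|\le B}E_\lambda(\rho w-G)=\max_\lambda\{E_\lambda(\rho w)-B\Delta(\lambda)\}.
\]
Since $|\rho w|\le(\Lambda/c)^K$, Lemma~\ref{lem:repair} gives
\[
E_\lambda(\rho w)\le E_{\lambda'}(\rho w)+B\Delta(\lambda)\le\theta_w^++B\Delta(\lambda).
\]
So the infimum is at most $\theta^+_w$.

Finally, regard each $q_k(\cdot,\bj_k,a)$ as an element of $L^\infty$ of the distribution of $H_k$. The set $\{|q_k|\le B\}$ is weak-$*$ compact. The objective $E(S)$ is a supremum of weak-$*$ continuous affine functions of $q$, and hence is lower semicontinuous. Its infimum is therefore attained.

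\subsection{Agreement with the bound for a static strategy}

The primary model of Tan (2023) requires that the odds of $A_k=1$, given $\overline A_{k-1}=\overline1$, $\overline L_k$ and the counterfactual outcome $Y^{\overline1}$, be within a factor $\Lambda$ of the observed odds.

Given a compatible $\M$, generate the always-treat path of covariates, confounders and outcome $Y^{\overline1}$. Draw $A_k$ from $p_k$ along this path until the first untreated period, and then continue with the kernels of $\M$. The conditional probability just described is an average of values of $p_k$, so the primary model holds.

Conversely, given a distribution in the primary model, take $U_0=Y^{\overline1}$. While all treatments equal 1, use its conditional distributions given $U_0$ and the observed past, and set $Y=U_0$ at the end. After the first untreated period, use the conditional distributions of $P$. This is a compatible model with the same mean of $Y^{\overline1}$.

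\section{Technical details: Proofs for Section \ref{sec:opt}}

\subsection{Proof of Proposition~\ref{pro:opt}}

Regard each $r_k(\cdot,a)$ as an element of $L^\infty$ of the distribution of $H_k$. The constraints (\ref{eq:seq}) imply $0\le r_k\le1$. They are preserved under weak-$*$ limits, as can be seen by integrating them against integrable functions of $H_k$. So $\Pi$ is convex and compact. Null sets are harmless, because by Lemma~\ref{lem:iden} the distribution of $Z$ under any regime is absolutely continuous with respect to $P$.

Equation (\ref{eq:opt}) follows from Proposition~\ref{pro:dual} by minimizing over $r$. Its objective is $\max_\lambda E_\lambda\{\rho(r_{K-1}-r^\circ)f-G\}$, a supremum of continuous affine functions of $(r,q)$. It is thus convex and lower semicontinuous, and it attains its minimum. The regime defined by a minimizer has $R(\pi^*)\le R^*$ by Proposition~\ref{pro:dual}.

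Apply Sion's theorem to $F(\lambda,r)=E_\lambda\{\rho(r_{K-1}-r^\circ)f\}$, over normalized $\lambda$ and $r\in\Pi$. It gives a normalized $\lambda^*$ with $\min_rF(\lambda^*,r)=R^*$. Also $F(\lambda^*,r^*)\le R(\pi^*)=R^*$, where $r^*$ corresponds to $\pi^*$. Hence $r^*$ minimizes $F(\lambda^*,\cdot)$, with value $R(\pi^*)$. The baseline term does not depend on $r$, so the model given by Lemma~\ref{lem:compat}(ii) for $\lambda^*$ has the stated properties.

\subsection{Proof of Proposition~\ref{pro:lp}}

(i) Introduce a variable $t(z)$ for each trajectory, and minimize $\sum_zP(z)t(z)$ subject to (\ref{eq:seq}), $|q_k|\le B$, and
\[
t(z)\ge\rho(z,\bj)\{r_{K-1}(z)-r^\circ(z)\}f(z)-G(z,\bj;q)\qquad\text{for all }z,\bj .
\]
There are $N(m!)^K$ of the last constraints, and at most $N\sum_k(m!)^{k+1}\le2N(m!)^K$ variables in $q$. For fixed $m$, the coefficients have polynomial bit length. The size bounds follow from $(m!)^K\le(m^K)^m\le N^m$, and from $2^K\le N$ when $m=2$. Fixing $r$ gives $R(\pi)$.

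\vspace{.05in}
(ii) Only histories of positive probability are used. Put
\[
\zeta=\epsilon\kappa/24,\qquad \eta=\zeta/(2K),\qquad D=\lceil2\Lambda/(c\kappa\eta)\rceil .
\]
Let $[x]$ be the largest integer power of $1+\eta$ not exceeding $x$. Let $\Pc^D(h)$ consist of the elements of $\Pc(e_k(\cdot|h))$ whose entries are multiples of $1/D$.

\textbf{Rounding.}\; Every $p\in\Pc(e_k(\cdot|h))$ has some $p'\in\Pc^D(h)$ with $|p'(a)/p(a)-1|\le\eta$ for all $a$. To see this, put $\tau=1/(D\kappa)$, and round the partial sums of $(1-\tau)p+\tau e_k$ down to multiples of $1/D$. Each entry moves by at most $1/D=\tau\kappa$. By Lemma~\ref{lem:poly}(b) and convexity, the result $p'$ lies in the polytope. Moreover, $\|p'-p\|_\infty\le2/(D\kappa)\le\eta c/\Lambda$.

\textbf{A polytope of flows.}\; Number the treatments $1,\ldots,m$. For each $h$, form a graph with vertices $(a,i)$, $0\le a\le m$ and $0\le i\le D$. Include an edge from $(a-1,i)$ to $(a,i+b)$ whenever $b/D$ lies between $p_-(e_k(a|h))$ and $p_+(e_k(a|h))$. The paths from $(0,0)$ to $(m,D)$ correspond to the elements of $\Pc^D(h)$.

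We attach to each history a state $s$, which starts at $s_0=1$ and is updated by $s_{k+1}=[s_kp'_k(A_k)]$. It takes $O\{K\log(\Lambda/c)/\eta\}$ values. Let $\mathcal X$ be the polytope of nonnegative variables $x(h,s)$ and $x(z,s)$, together with edge flows, that satisfy the following constraints.
\begin{itemize}
\item[(F1)] $\sum_{l_0}x(l_0,1)=1$.
\item[(F2)] For each $(h,s)$, a flow of value $x(h,s)$ passes from $(0,0)$ to $(m,D)$ in the graph of $h$. Let $y(h,s,a,b)$ be its total on the edges into layer $a$ with increment $b$.
\item[(F3)] For each $(h,a,s')$, $\ \sum_lx((h,a,l),s')=\sum_{(s,b):\,[sb/D]=s'}y(h,s,a,b)$.
\item[(F4)] For each trajectory $z$, $\ |\sum_ss\,x(z,s)-P(z)|\le\zeta P(z)$.
\end{itemize}
Since $m\le1/\kappa$, this description has the stated size. For $w=(r_\pi-r^\circ)f$, define
\[
\tilde R(\pi)=\max_{x\in\mathcal X}\sum_{z,s}w(z)x(z,s).
\]
Dualizing this maximization turns $\min_\pi\tilde R(\pi)$ into a linear program of the same order of size, in $r\in\Pi$ and the multipliers. It remains to prove that $R\le\tilde R\le R+\epsilon$.

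\textbf{First inequality.}\; Take a compatible $\M$, round each $p_k(\cdot|H_k,\bU_k)$ to $p'_k$, and compute the states $s_k$. Let $x(h,s)$ be the probability of the covariates in $h$ and the state $s$, when the treatments in $h$ are imposed. Define $x(z,s)$ likewise, and route the flow at $(h,s)$ according to the distribution of $p'_k$. Then F1--F3 hold, and $\sum_{z,s}w(z)x(z,s)=\theta_w(\M)$.

Under the treatments in $z$, the mean of $1\{Z=z\}\prod_kp_k(A_k)$ is $P(z)$, and the mean of $1\{Z=z\}s_K$ is $\sum_ss\,x(z,s)$. Since
\[
1-\zeta\le\Big(\frac{1-\eta}{1+\eta}\Big)^K\le\frac{s_K}{\prod_kp_k(A_k)}\le(1+\eta)^K\le1+\zeta,
\]
F4 holds. Thus $R\le\tilde R$.

\textbf{Second inequality.}\; Take $x\in\mathcal X$ and define a latent model $\tilde\M$ as follows. Draw $L_0$ according to F1. At $(h,s)$, draw $p'\in\Pc^D(h)$ from a path decomposition of the flow in F2, and draw the treatment $a$ from $p'$. Set $s'=[sp'(a)]$, and draw the next covariate $l$ with probability proportional to $x((h,a,l),s')$. By induction using F3, $x$ gives the probabilities under imposed treatments. Hence $\theta_w(\tilde\M)=\sum_{z,s}w(z)x(z,s)$.

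This model satisfies A2 with respect to $e$. Since $s_K\le\prod_kp'_k(A_k)\le(1+\zeta)s_K$, F4 shows that its observed distribution $\tilde P$ satisfies $|\tilde P/P-1|\le3\zeta$.

Put $t=\epsilon/2$ and $P''=\{P-(1-t)\tilde P\}/t$. Then $|P''/P-1|\le3\zeta/t=\kappa/4$, so $P''$ is a probability distribution. Its propensities differ from $e_k$ by at most $(\kappa/2)/(1-\kappa/4)\le\kappa$. By Lemma~\ref{lem:poly}(b), the unconfounded model $\M''$ for $P''$ also satisfies A2 with respect to $e$.

Let a latent baseline coin choose $\tilde\M$ with probability $1-t$ and $\M''$ otherwise. This mixture is compatible with $P$. As $|\theta_w|\le1$ in every model for the present $w$,
\[
R(\pi)\ge(1-t)\theta_w(\tilde\M)+t\,\theta_w(\M'')\ge\theta_w(\tilde\M)-\epsilon .
\]
Thus $\tilde R\le R+\epsilon$, and a minimizer of $\tilde R$ has $R(\pi)\le R^*+\epsilon$.

\subsection{Proof of Proposition~\ref{pro:erm}}

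(i) By Lemma~\ref{lem:poly}(a) and (c), for all pairs in $\mathcal G$,
\[
|S_{r,q}|\le C_0,\qquad |\hat S_{r,q}-S_{r,q}|\le C_1\sum_k\|\hat e_k(\cdot|H_k)-e_k(\cdot|H_k)\|_1,
\]
where $C_0=(\Lambda/c)^K+2KB$ and $C_1=2\Lambda\{(\Lambda/c)^{K+1}+mB\}$. Hence $|P_n\hat S_{r,q}-E(S_{r,q})|\le\xi$ uniformly over $\mathcal G$. Proposition~\ref{pro:dual} gives $R(\hat\pi)\le E(S_{\hat r,\hat q})\le\hat R+\xi$. For any $(r,q)\in\mathcal G$, we also have $\hat R\le P_n\hat S_{r,q}\le E(S_{r,q})+\xi$.

(ii) By Proposition~\ref{pro:opt}, the infimum in (i) equals $R^*$. The first term of $\xi$ is at most $C_0\|P_n-P\|_1$. Projection at most doubles the error of the empirical propensity, so
\[
P_n\|\hat e_k-e_k\|_1\le2\sum_{h,a}|P_n(h,a)-P_n(h)e_k(a|h)|\le4\|P_n-P\|_1 .
\]
Finally, $E\|P_n-P\|_1\le\sum_z\sqrt{P(z)/n}\le\sqrt{N/n}$. The result holds with $C_2=2(C_0+4KC_1)$.

\section{Technical details: Proofs for Section \ref{sec:num}}

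\subsection{Proof of Proposition~\ref{pro:ex}}

The likelihood ratio of $\mathrm{Bin}(K,1/2)$ to $\mathrm{Bin}(K,1/(1+\Lambda))$ at $T$ is $W=\gamma_+^T\gamma_-^{K-T}$. Let $\psi_\alpha(T)$ be the rejection probability of the most powerful test of size $\alpha$.

(i) For the lower bound, let the $U_k$ be independent fair bits, independent of $L_0$. Let $A_k=U_k$ with probability $1/(1+\Lambda)$. Put $T=\sum_k1\{A_k=U_k\}$, and let $Y=1$ with probability $\psi_{\alpha(L_0,A_0)}(T)$.

Observationally, the treatments are independent fair bits, and $T\sim\mathrm{Bin}(K,1/(1+\Lambda))$ independently of $(L_0,\overline A_{K-1})$. So the model is compatible. Under any regime, the treatments are independent of the $U_k$. Then $T\sim\mathrm{Bin}(K,1/2)$ independently of $(L_0,\overline A_{K-1})$, and the mean of $Y$ is the stated expression.

For the upper bound, let $\pi_k\equiv1/2$ for $k\ge1$, and take any normalized $\lambda$. Let $I_k$ indicate that $v_k^{J_k}(A_k)=1/(1+\Lambda)$, and put $T=\sum_kI_k$. By (\ref{eq:norm}), $I_k=1$ with probability $1/(1+\Lambda)$ given $(H_k,\bJ_k)$. Since $e_0\equiv1/2$, the label $J_0$ is uniform given $L_0$, so $I_0$ is independent of $(L_0,A_0)$. Hence $T\sim\mathrm{Bin}(K,1/(1+\Lambda))$ given $(L_0,A_0)$. Also $\rho=2^KW$, so that
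\[
E_\lambda(\rho\,r_\pi Y)=E\sum_a\pi_0(a|L_0)\,E_\lambda(WY|L_0,A_0=a).
\]
The last conditional mean is at most $\beta_K(\alpha(L_0,a))$ by the Neyman--Pearson lemma. Proposition~\ref{pro:dual} completes the proof.

(ii) The value of $R^*$ follows from (i). A deterministic regime is now a fixed sequence $\overline a$. Put $s_K=\alpha$ and $s_k=g(s_{k+1})$, and let $U_0$ be Bernoulli with mean $s_0=g^K(\alpha)$. As long as the treatments agree with $\overline a$, let $A_k=a_k$ with probability
\[
\frac{s_{k+1}}{2s_k}\quad\text{if }U_0=1,\qquad\qquad\frac{1-s_{k+1}}{2(1-s_k)}\quad\text{if }U_0=0 .
\]
Set $Y=U_0$ if all treatments agree with $\overline a$. After a disagreement, draw fair treatments and an independent Bernoulli outcome with mean $\alpha$.

By the definition of $g$, both probabilities lie in $[1/(2\gamma_+),1/(2\gamma_-)]$, which is the range allowed by A2. By induction and Bayes' rule, each observed treatment is fair, and $U_0$ has conditional mean $s_k$ after $k$ agreements. So the model is compatible, and the regime has mean outcome $s_0$.

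(iii) Under the null distribution, $E(W^2)=(\gamma_+\gamma_-)^K$, where $\gamma_+\gamma_->1$. The Cauchy--Schwarz inequality gives
\[
\beta_K(\alpha)\le\{\alpha E(W^2)\}^{1/2}=(\gamma_+\gamma_-/\gamma)^{K/2}.
\]
The map $g$ multiplies $s$ by $\gamma_+$ while $s\le1/(1+\Lambda)$, and afterwards multiplies $1-s$ by $\gamma_-<1$. Starting from $\gamma^{-K}$, the first phase lasts at most $\lceil K\log\gamma/\log\gamma_+\rceil$ steps. The second phase therefore lasts a number of steps proportional to $K$.

\subsection{Proof of Corollary~\ref{cor:lower}}

We use Assouad's argument. Let $L_0$ be uniform on $d$ values and put $\delta=\sqrt{d/n}/7$. For $\sigma\in\{-1,1\}^d$, let $\alpha(l,a)=1/2+\delta\sigma_l(2a-1)$. Denote by $a_l$ the treatment with the larger value of $\alpha(l,\cdot)$. The slopes of $\beta_K$ are values of $W$, so they are at least $\gamma_-^K\ge2^{-K}$. By Proposition~\ref{pro:ex}(i),
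\[
R(\hat\pi)-R^*\ge2^{-K}\cdot2\delta\cdot\frac1d\sum_l\hat\pi_0(a_l|l).
\]
Changing one sign $\sigma_l$ changes the sample distribution by a Kullback--Leibler divergence of at most $(n/d)\cdot4\delta^2/(1/4-\delta^2)\le22/49$. By Pinsker's inequality, the probability of any event changes by at most $1/2$. Hence $E\{\hat\pi_0(a_l|l)\}$, averaged over $\sigma$, is at least $1/4$ for each $l$. The average excess is then at least $2^{-K}\delta/2$, so some $\sigma$ gives the stated bound.

\end{document}
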